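\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\N}{\mathbb{N}}
\newcommand{\GG}{\mathcal{G}}

\begin{document}

\title[Exactly $m$-coloured complete subgraphs]{A short proof of the canonical Ramsey theorem for exactly $m$-coloured complete subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colour the edges of the complete graph on $\N$ using infinitely many colours. Kittipassorn and Narayanan proved that, unless some infinite set is rainbow coloured or star coloured, every natural number is the number of colours on some complete subgraph. We give a one-page proof of this theorem, in which the required subgraphs appear as initial segments of explicit sequences of vertices. The versions of the theorem for general graphs and for finitely many colours follow in a few lines each.
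\end{abstract}

\maketitle

\section{Introduction}

By Ramsey's Theorem~\cite{Ramsey}, every finite colouring of the edges of an infinite complete graph is constant on some infinite complete subgraph. Erd\H{o}s and Rado~\cite{ER} determined what can be guaranteed when the number of colours is unrestricted. In another direction, Erickson~\cite{Erickson} asked for complete subgraphs carrying a prescribed number of colours. His question was taken up by Stacey and Weidl~\cite{SW}; for later work, see~\cite{Narayanan, KNapprox, Girao, Randelovic}.

Kittipassorn and Narayanan~\cite{KN} combined the two directions. They showed that a colouring with infinitely many colours has complete subgraphs with every prescribed number of colours, unless it contains one of two canonical patterns. Their proof, the only one we know of, passes from complete graphs to arbitrary graphs so that colour classes can be deleted. Besides the Erd\H{o}s--Rado theorem, it uses two inductions, each with several cases, and the longer of these establishes a lemma about almost bipartite colourings. The purpose of this note is to give a direct proof. It uses the Erd\H{o}s--Rado theorem and no other result, stays within complete graphs, and needs no induction on the number of colours.

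Section~\ref{s:results} contains the definitions, the statement of the theorem and an account of what we take from earlier work. The proof is in Section~\ref{s:proof}. Two further forms of the theorem are deduced in Section~\ref{s:ext}, and Section~\ref{s:conc} contains some closing remarks.

\section{The results}\label{s:results}

Let $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$, and let $X^{(2)}$ be the edge set of the complete graph on $X$. All our colourings are edge colourings. An \emph{infinite-colouring} is one that takes infinitely many values.

Fix a colouring $\Delta$ of $\N^{(2)}$. A set $X\subset\N$ \emph{spans} the colours that appear on $X^{(2)}$. We write $\gamma(X)$ for the number of these colours, and call $X$ \emph{$m$-coloured} if $\gamma(X)=m$. Put
\[
\GG_\Delta=\{m\in\N : \text{some subset of $\N$ is $m$-coloured}\}.
\]
In the terminology of~\cite{KN}, a set $X$ is
\begin{itemize}
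\item \emph{rainbow coloured} if its edges have pairwise distinct colours;
\item \emph{star coloured} if, for some $v\in X$, the set $X\setminus\{v\}$ spans a single colour $c$, and the edges from $v$ to $X\setminus\{v\}$ have pairwise distinct colours, none equal to $c$;
\item \emph{left} (respectively \emph{right}) \emph{coloured} if two of its edges share a colour precisely when they have the same smaller (respectively larger) end, and \emph{lexically coloured} if it is left or right coloured.
\end{itemize}

Our one tool is the canonical Ramsey theorem for pairs.

\begin{theorem}[Erd\H{o}s and Rado~\cite{ER}]\label{t:er}
In any colouring of $\N^{(2)}$, every infinite subset of $\N$ has an infinite subset that is $1$-coloured, rainbow coloured or lexically coloured. \qed
\end{theorem}

Here is the theorem that we shall reprove.

\begin{theorem}[Kittipassorn and Narayanan~\cite{KN}]\label{t:main}
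If $\Delta$ is an infinite-colouring of $\N^{(2)}$, then
\begin{enumerate}
\item $\GG_\Delta=\N$, or
\item some infinite set is rainbow coloured, or
\item some infinite set is star coloured.
\end{enumerate}
\end{theorem}

Any $n$ vertices of a rainbow coloured set span $\binom n2$ colours, and an infinite star coloured set has $m$-coloured subsets for all $m\ne2$. As noted in~\cite{KN}, the theorem therefore settles a question of Stacey and Weidl~\cite{SW}.

\begin{corollary}
If $\Delta$ is an infinite-colouring of $\N^{(2)}$, then $\GG_\Delta$ contains $\binom n2$ for all $n\ge2$. \qed
\end{corollary}

Several ingredients of our proof have been used before. A vertex meeting infinitely many colours is dealt with through Theorem~\ref{t:er}, as in~\cite{KN}. A matching with distinct colours and a $1$-coloured side also occurs in~\cite{KN}, together with the use of two equally coloured edges into that side; there they settle the subcase $m=2$ of Case~2 of Lemma~3.2. Nested sets with few new colours at each step were used by Narayanan~\cite{Narayanan}. Finally, the fact that a bound on the number of colours at each vertex forces large $1$-coloured sets underlies the local Ramsey numbers of Gy\'arf\'as, Lehel, Schelp and Tuza~\cite{GLST}. What we add is the uniform bound in Claim~\ref{c:two}, its use to leave only four colours between different edges of the matching, and the ordering~\eqref{e:seq}, which treats all values of $m$ together.

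\section{Proof of the main theorem}\label{s:proof}

Call a finite or infinite sequence $x_1,x_2,\dots$ of distinct vertices \emph{gradual} if each term brings at most one new colour, that is, if
\[
\gamma(\{x_1,\dots,x_{t}\})\le\gamma(\{x_1,\dots,x_{t-1}\})+1
\]
for each term $x_t$ with $t\ge2$. Since $\gamma(\{x_1\})=0$, a gradual sequence that spans at least $m$ colours has an $m$-coloured initial segment. So Theorem~\ref{t:main} follows from the next, slightly stronger, statement.

\begin{theorem}\label{t:gradual}
Let $\Delta$ be an infinite-colouring of $\N^{(2)}$ in which no infinite set is rainbow coloured or star coloured. Then for every $m\in\N$, some gradual sequence spans at least $m$ colours.
\end{theorem}

\begin{proof}
Suppose that, for some $m\in\N$, every gradual sequence spans fewer than $m$ colours.

\begin{claim}\label{c:one}
Every infinite set has an infinite $1$-coloured subset.
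\end{claim}

If not, then by Theorem~\ref{t:er} there is an infinite lexically coloured set. Any $t$ of its vertices span exactly $t-1$ colours, so listing it gives a gradual sequence that spans infinitely many colours, a contradiction.

\begin{claim}\label{c:two}
If $X$ is an infinite $1$-coloured set and $v\notin X$, then fewer than $m$ colours appear on the edges from $v$ to $X$.
\end{claim}

If these edges all had different colours, then deleting at most one vertex of $X$ from $X\cup\{v\}$ would leave an infinite star coloured set. So $\Delta(vx)=\Delta(vy)$ for two distinct vertices $x,y\in X$. List $x,y,v$ and then the rest of $X$. This sequence is gradual: $y$ brings the colour of $X$, then $v$ can bring only $\Delta(vx)$, and each later term $z$ can bring only $\Delta(vz)$. Hence $\gamma(X\cup\{v\})<m$, proving the claim.

\medskip

Now choose one edge of each colour. No vertex lies in infinitely many of the chosen edges, since applying Claim~\ref{c:one} to their other ends would contradict Claim~\ref{c:two}. We can therefore greedily select disjoint edges $a_1b_1,a_2b_2,\dots$ with distinct colours. Applying Claim~\ref{c:one} twice, each time passing to a subsequence of these edges and renumbering, we may assume that $A=\{a_1,a_2,\dots\}$ and $B=\{b_1,b_2,\dots\}$ are both $1$-coloured.

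Define a second colouring of $\N^{(2)}$ by $\Delta'(ij)=\Delta(a_ib_j)$ for $i<j$. Every colour that $\Delta'$ uses at a vertex $i$ is the colour of an edge from $a_i$ to $B$ or from $b_i$ to $A$, so by Claim~\ref{c:two} there are fewer than $2m$ of them. However, among any $2m+1$ vertices of a rainbow or lexically coloured set, the smallest or the largest is joined to the others in $2m$ distinct colours. Thus Theorem~\ref{t:er} gives an infinite set on which $\Delta'$ is constant. Pass to the corresponding subsequence, and then repeat this argument with $A$ and $B$ interchanged. We obtain colours $p,q,r,s$, not necessarily distinct, such that
\[
\Delta(a_ia_j)=p,\quad \Delta(a_ib_j)=q,\quad \Delta(b_ia_j)=r,\quad \Delta(b_ib_j)=s
\qquad\text{whenever } i<j.
\]

Finally, consider the sequence
\begin{equation}\label{e:seq}
a_1,\ a_2,\ b_3,\ a_4,\ b_5,\quad a_6,\ b_6,\quad a_7,\ b_7,\quad a_8,\ b_8,\quad\dots.
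\end{equation}
The edges from each term to the earlier terms have the following colours.
\[
\begin{array}{c|c|c|c|c|c}
a_2 & b_3 & a_4 & b_5 & a_i\ (i\ge6) & b_i\ (i\ge6)\\ \hline
p & q & p,\ r & q,\ s & p,\ r & q,\ s,\ \Delta(a_ib_i)
\end{array}
\]
In each column only the last colour listed can be new, so the sequence is gradual. But it spans the infinitely many colours $\Delta(a_ib_i)$ with $i\ge6$, a contradiction.
\end{proof}

\section{Extensions and applications}\label{s:ext}

Kittipassorn and Narayanan give two other forms of their theorem. We show here that both follow from what has just been proved.

\subsection{General graphs}

Let $G$ be an edge-coloured graph on $\N$. A set $X$ is \emph{rainbow coloured in $G$} if $G[X]$ is complete and rainbow coloured. It is \emph{star coloured in $G$} if $G[X]$ is either complete and star coloured, or consists of one vertex joined to all of an independent set by edges of distinct colours. The following is~\cite[Theorem~3.1]{KN}.

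\begin{theorem}
Let $G$ be a graph on $\N$ with an infinite-colouring, and suppose that no infinite set is rainbow or star coloured in $G$. Then for every $m\in\N$, some induced subgraph of $G$ carries exactly $m$ colours.
\end{theorem}

\begin{proof}
Give all the non-edges of $G$ a new colour $0$. An infinite rainbow or star coloured set in the resulting colouring of $\N^{(2)}$ would, after the deletion of at most one vertex, be rainbow or star coloured in $G$. So Theorem~\ref{t:gradual} provides a gradual sequence spanning at least $m+1$ colours. Along its initial segments, the number of colours other than $0$ starts at zero, grows by at most one at a time, and is eventually at least $m$. It therefore takes the value $m$.
\end{proof}

\subsection{Finitely many colours}

The next result is~\cite[Theorem~4.1]{KN}. The route indicated there is to repeat the infinite argument with finite parameters, but a standard compactness argument suffices.

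\begin{theorem}\label{t:finite}
For each $n\in\N$ there is a $K\in\N$ such that every colouring of a complete graph using at least $K$ colours has
\begin{enumerate}
\item an $m$-coloured set for each $m\in[n]$, or
\item a rainbow coloured set of size $n$, or
\item a star coloured set of size $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $n\ge3$. Call a colouring \emph{bad} if it satisfies none of the three conclusions. This property survives deleting vertices and renaming colours. Suppose that there are bad colourings with arbitrarily many colours.

Given $k$, take a bad colouring with at least $\binom{2k}{2}$ colours, and hence at least $2k$ vertices. Choose $k$ edges of distinct colours, list their ends edge by edge without repetitions, and extend the list to $2k$ vertices. This gives a bad colouring $\Delta_k$ of $[2k]^{(2)}$ in which $[2j]$ spans at least $j$ colours for each $j\le k$.

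Enumerate $\N^{(2)}$ as $e_1,e_2,\dots$, and rename each colour of $\Delta_k$ as the least $t$ for which $e_t$ has that colour. Then $\Delta_k(e_t)\in[t]$ whenever it is defined, so along a suitable diagonal subsequence the colour of every edge is eventually constant. The limit is a colouring $\Delta$ of $\N^{(2)}$ that agrees on each finite set with infinitely many of the $\Delta_k$. Hence $\Delta$ is an infinite-colouring whose finite restrictions are all bad. Since every $m$-coloured set has a finite $m$-coloured subset, this contradicts Theorem~\ref{t:main}.
\end{proof}

Theorem~\ref{t:finite} is the form needed for the application in~\cite[Section~4.2]{KN}, where it is deduced that $\GG_\Delta$ contains both $\binom n2$ and $\binom n2+1$ whenever $n\ge 2$ and $\Delta$ colours $\N^{(2)}$ with a finite number of colours that is large in terms of $n$. That deduction can be used unchanged, so this application no longer depends on the almost bipartite lemma either.

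\section{Conclusion}\label{s:conc}

Two matters are left untouched by our argument. The first is quantitative: compactness gives no estimate for $K$ in Theorem~\ref{t:finite}, and it would be interesting to know how fast the least admissible $K$ grows with $n$. The second is the problem, raised in~\cite{KN}, of finding an analogue of Theorem~\ref{t:main} for hypergraphs. Our proof starts from the fact that infinitely many edges of a graph include an infinite star or an infinite matching. This suggests beginning with an infinite sunflower whose edges have distinct colours, but we have not determined which canonical colourings arise in this way.

\begin{thebibliography}{99}

\bibitem{ER}
P.~Erd\H{o}s and R.~Rado, \emph{A combinatorial theorem}, J. London Math. Soc. \textbf{25} (1950), 249--255.

\bibitem{Erickson}
M.~Erickson, \emph{A conjecture concerning Ramsey's theorem}, Discrete Math. \textbf{126} (1994), 395--398.

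\bibitem{Girao}
A.~Gir\~ao, \emph{A large number of $m$-coloured complete infinite subgraphs}, arXiv:1806.03320.

\bibitem{GLST}
A.~Gy\'arf\'as, J.~Lehel, R.~H. Schelp and Zs.~Tuza, \emph{Ramsey numbers for local colorings}, Graphs Combin. \textbf{3} (1987), 267--277.

\bibitem{KN}
T.~Kittipassorn and B.~Narayanan, \emph{A canonical Ramsey theorem for exactly $m$-coloured complete subgraphs}, Combin. Probab. Comput. \textbf{23} (2014), 102--115; arXiv:1303.2997. Results are cited by their numbers in the arXiv version.

\bibitem{KNapprox}
T.~Kittipassorn and B.~Narayanan, \emph{Approximations to $m$-coloured complete infinite hypergraphs}, arXiv:1310.1386.

\bibitem{Narayanan}
B.~Narayanan, \emph{Exactly $m$-coloured complete infinite subgraphs}, J. Combin. Theory Ser. B \textbf{106} (2014), 163--173; arXiv:1303.2103.

\bibitem{Ramsey}
F.~P. Ramsey, \emph{On a problem of formal logic}, Proc. London Math. Soc. \textbf{30} (1930), 264--286.

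\bibitem{Randelovic}
\v{Z}.~Ran{\dj}elovi\'c, \emph{Exactly colored complete subgraphs of infinite graphs}, arXiv:2512.04233.

\bibitem{SW}
A.~Stacey and P.~Weidl, \emph{The existence of exactly $m$-coloured complete subgraphs}, J. Combin. Theory Ser. B \textbf{75} (1999), 1--18.

\end{thebibliography}

\end{document}
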